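# The lattice equation Q4 as a reduction of the Hirota–Miwa equation: bilinear form, Darboux and binary Darboux transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Adler's equation Q4 and its degenerations Q3 and Q2 are reductions of the three-dimensional Hirota–Miwa equation. The reduced equation is one bilinear relation for a function with values in a two-dimensional space of theta functions. Under explicit non-degeneracy conditions it is equivalent to the quadrilateral equation, and the same reduction gives the Lax pair. We then obtain $N$-fold Darboux and binary Darboux transformations, in Casoratian and Grammian form, for every non-singular seed solution.

## 1 Introduction

The subject of this paper is Adler's equation Q4 [1], the top member of the Adler–Bobenko–Suris (ABS) list [2]. It is a multi-affine relation between $u,u_1,u_2,u_{12}$. With $u=\wp(x)$ it takes the three-leg form [3, Proposition 1]

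$$\mathcal F(x,x_1;\alpha_1)=\mathcal F(x,x_2;\alpha_2)\,\mathcal F(x,x_{12};\alpha_1-\alpha_2),\qquad \mathcal F(x,w;\alpha)=\frac{[x+w+\alpha][x-w+\alpha]}{[x+w-\alpha][x-w-\alpha]},\tag{1.1}$$

which may be centred at any vertex. On lattice functions, subscripts $i$ and $\bar i$ denote forward and backward shifts in $n_i$. We write $[z]=\sigma(z)$ for the Weierstrass sigma function and allow arbitrary invariants $g_2,g_3$. Up to point transformations, $g_2^3=27g_3^2\neq0$ gives Q3$_{\delta=1}$ and $g_2=g_3=0$ gives Q2. The other ABS equations are further degenerations.

The Hirota–Miwa equation [8, 9] is

$$(a_1-a_2)\tau_{12}\tau_3+(a_2-a_3)\tau_{23}\tau_1+(a_3-a_1)\tau_{13}\tau_2=0,\tag{1.2}$$

with distinct constants $a_i$. Shi, Nimmo and Zhao [16] reduced it to the discrete potential mKdV equation H3$_{\delta=0}$, together with its Lax pair and its Darboux and binary Darboux transformations. They proposed to treat the ABS list in this way, H1 having been treated in [15]. The method was later extended to higher periods [14, 17]. Wang, Zhang and Maruno [18] derived bilinear forms of all the ABS equations except Q2 and Q4 from the Hirota–Miwa system. The recent paper [11] records that no bilinear form of Q2 has been found.

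For Q4, a seed solution was found in [5]. Atkinson and Nijhoff [7] expressed $N$ Bäcklund transformations through sums of $2^N$ terms, using an extension of the seed to $\mathbb Z^{N+2}$. A tau function for this construction was introduced in [6] and developed in [4]. The latter is the work closest to ours: it uses a singular solution of the quadrilateral equation to build a solution of the lattice Schwarzian KP equation.

In this paper we carry out the programme of [16] for Q4, Q3 and Q2, which include the two cases left open in [18]. Theorem 3.3 gives the reduction and proves equivalence in both directions, with no restriction to soliton solutions. Theorems 3.5 and 3.6 give $N\times N$ determinant formulas that require only solutions of the Lax pair on $\mathbb Z^2$.

Our scalar normalisation is a version of the tau function of [4, 6], and the passage from Q4 to (1.2) is a bilinear relative of the result of [4]. To our knowledge, the equivalence and the determinant formulas are new. The construction is motivated by the origin of the Krichever–Novikov equation in rank two solutions of the KP equation [10].

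Section 2 collects facts about (1.2). Section 3 contains the reduction, the transformations and explicit solutions. The longer proofs are in the appendix.

## 2 The Hirota–Miwa equation

The linear system of (1.2) is

$$\phi_i-\phi_j=(a_i-a_j)\frac{\tau\tau_{ij}}{\tau_i\tau_j}\,\phi,\qquad 1\le i<j\le3.\tag{2.1}$$

Adjoint eigenfunctions $\psi$ satisfy it with all shifts reversed. A potential $\omega=\omega(\phi,\psi)$ is a solution of

$$\omega_i-\omega=\phi\,\psi_i.\tag{2.2}$$

Let $C_{[i]}(\phi^1,\dots,\phi^N)=\det(T_i^{\,l-1}\phi^k)_{k,l=1}^N$, where $T_i$ is the shift in $n_i$. The $N$-fold Darboux and binary Darboux transformations multiply $\tau$ by $C_{[i]}(\phi^1,\dots,\phi^N)$ and by $\det\big(\omega(\phi^k,\psi^l)\big)$ respectively [13, 16]. Our task will be to choose eigenfunctions and potentials that respect the reduction.

We also use the multidimensional system

$$c_{ij}\tau_{ij}\tau_k+c_{jk}\tau_{jk}\tau_i+c_{ki}\tau_{ik}\tau_j=0,\qquad c_{ij}=-c_{ji}\neq0.\tag{2.3}$$

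For non-zero $\tau$ it says that, at each site, $c_{ij}\tau_{ij}/(\tau_i\tau_j)$ has the form $r^i-r^j$. Therefore

$$c_{ij}c_{kl}\tau_{ij}\tau_{kl}-c_{ik}c_{jl}\tau_{ik}\tau_{jl}+c_{il}c_{jk}\tau_{il}\tau_{jk}=0.\tag{2.4}$$

Finally, Jacobi's identity for a determinant $D$ is $D\,D^{kk'}_{ll'}=D^k_lD^{k'}_{l'}-D^k_{l'}D^{k'}_l$. Here $k<k'$ are deleted rows and $l<l'$ are deleted columns.

## 3 The equation Q4

### 3.1 From the Hirota–Miwa equation to Q4

Let $V$ be the two-dimensional space of even entire functions spanned by $\sigma^2$ and $\sigma^2\wp$. It contains

$$e_x(z)=[z+x][z-x]=[x]^2[z]^2\big(\wp(x)-\wp(z)\big).$$

A non-degenerate skew form on $V$ is defined by

$$g(z)h(w)-g(w)h(z)=(g\wedge h)\,[z+w][z-w].\tag{3.1}$$

In particular, an element of $V$ is determined by its values at $z$ and $w$ whenever $[z+w][z-w]\ne0$.

A *lift* of $u\in\mathbb{CP}^1$ is a non-zero multiple $f$ of $\sigma^2(u-\wp)$, or of $\sigma^2$ if $u=\infty$. Expansion at $z=0$ gives

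$$u=-\tfrac12\,\partial_z^2\log f\big|_{z=0}.\tag{3.2}$$

For $a+b+c=0$ and $f,g,h\in V$ put

$$S^{a,b,c}(f,g,h)(z)=\frac{f(z+a)g(z+b)h(z+c)-f(z-a)g(z-b)h(z-c)}{[2z]}.$$

For parameters with $[2\alpha][2\beta]\neq0$ put

$$P_{\alpha,\beta}=\frac{S^{\alpha-\beta,\beta,-\alpha}}{[2\alpha][2\beta]},\qquad E_{\alpha,\beta}=\frac{[2\alpha-2\beta]}{[2\alpha][2\beta]},\qquad H_\alpha(e_x,g)=\frac{g(x+\alpha)g(x-\alpha)}{[2\alpha]}.$$

Since $e_w(x+\alpha)e_w(x-\alpha)=e_x(w+\alpha)e_x(w-\alpha)$, the last formula defines a symmetric biquadratic form on $V$.

**Lemma 3.1.** *The map $S^{a,b,c}$ takes values in $V$. With $P=P_{\alpha,\beta}(f,g,h)$ we have:*

(a) $P_{\beta,\alpha}(f,h,g)=-P$, *and* $P_{\alpha,\alpha}(f,g,h)=(g\wedge h)f/[2\alpha]$.

(b) $P_{\alpha,\beta}(g,f,P)=E_{\alpha,\beta}H_\alpha(f,g)\,h$.

(c) $H_\alpha(f,g)H_\alpha(h,P)=H_\beta(f,h)H_\beta(g,P)$.

*For three pairs $(\beta_i,g^i)$, put $P^{ij}=P_{\beta_i,\beta_j}(f,g^i,g^j)$. Then:*

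(d) $P_{\beta_2,\beta_3}(g^1,P^{12},P^{13})=H_{\beta_1}(f,g^1)\,R$, *where*
$$R=\frac{S^{\beta_2-\beta_3,\,\beta_3-\beta_1,\,\beta_1-\beta_2}(g^1,g^2,g^3)}{[2\beta_1][2\beta_2][2\beta_3]}$$
*changes sign when two pairs are exchanged.*

(e) $P^{12}(z+\beta_1+\beta_2)\,g^3(z+\beta_3)+\text{cyclic permutations}=0$.

*Moreover:*

(f) *If $g\wedge h\ne0$ and $f,k\in V$ satisfy $f(z+\beta)g(z)+k(z+\beta)h(z)\equiv0$, then $f=k=0$.*

Parts (b)–(d) are homogeneous forms of the known symmetry, biquadratic and tetrahedron properties of Q4 [2, 3]. Part (e) is the link with (1.2).

For a lift $f$ of a field $u$ on $\mathbb Z^2$, the multi-affine form of Q4 is

$$P_{\alpha_1,\alpha_2}(f,f_1,f_2)\wedge f_{12}=0.\tag{3.3}$$

Indeed, $g\wedge e_x=-g(x)$, so (3.3) is (1.1) centred at $x_{12}$ and cleared of denominators.

A list of parameters is *admissible* if $[2\alpha]\ne0$ for each member and $[2\alpha-2\beta]\neq0$ for each two members. Lattice and spectral parameters are assumed jointly admissible unless stated otherwise. A field is *non-singular* if $H_{\alpha_i}(f,f_i)\ne0$ on every edge. For $u=\wp(x)$ this means $u_i\neq\wp(x\pm\alpha_i)$.

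Let $\mathcal B\subset\mathbb Z^d$ be a product of integer intervals containing $0$, with parameters $\alpha_1,\dots,\alpha_d$. A pair $f:\mathcal B\to V\setminus\{0\}$, $W:\mathcal B\to\mathbb C^*$ is *normalised*, with constants $c_{ij}=-c_{ji}\ne0$, if

$$WW_i=H_{\alpha_i}(f,f_i),\qquad c_{ij}Wf_{ij}=P_{\alpha_i,\alpha_j}(f,f_i,f_j)\quad(i\ne j).\tag{3.4}$$

**Lemma 3.2.** *Let $(f,W)$ be normalised on $\mathcal B$.*

(i) *The function $\tau=f(n;\,y+\sum n_i\alpha_i)$ satisfies (2.3) for every $y$.*

(ii) *Reversing $n_k$ gives a normalised pair in which $c_{kj}$ is replaced by $E_{\alpha_k,\alpha_j}/c_{kj}$.*

(iii) *For a further parameter $\lambda$ and constants $c_{i0}\ne0$, the system*
$$c_{i0}W\Phi_i=P_{\alpha_i,\lambda}(f,f_i,\Phi)$$
*has a unique solution for each $\Phi(0)\in V$. If $\Phi(0)$ avoids countably many lines, placing $(\Phi,H_\lambda(f,\Phi)/W)$ on $\mathcal B\times\{1\}$ extends $(f,W)$ to a normalised pair on $\mathcal B\times\{0,1\}$.*

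*Furthermore, every non-singular solution of (3.3) on $\mathbb Z^2$ has a normalised lift with any prescribed $c_{12}\neq0$.*

We now define the reduction. Consider solutions $\tau(n_1,n_2,n_3;y)$ of (1.2) that depend on a parameter $y$, and impose

$$\tau_{13}(y)=\tau(y+2\alpha_1),\qquad \tau\in V\ \text{ as a function of }\ z=y+(n_1+n_3)\alpha_1+n_2\alpha_2.\tag{3.5}$$

These conditions say that $\tau=f(n_1-n_3,n_2;z)$ for some $f:\mathbb Z^2\to V$. After the shift $z\to z-\alpha_1$, equation (1.2) becomes

$$\begin{aligned}(a_1-a_2)f_{12}(z+\alpha_2)f_{\bar1}(z)&+(a_2-a_3)f_{\bar12}(z+\alpha_2)f_1(z)\\&+(a_3-a_1)f(z+\alpha_1)f_2(z-\alpha_1+\alpha_2)=0.\end{aligned}\tag{3.6}$$

A common rescaling of the $a_i$ does not change (1.2), so we may assume

$$(a_1-a_2)(a_3-a_2)=E_{\alpha_1,\alpha_2}.\tag{3.7}$$

**Theorem 3.3.** *Let $u:\mathbb Z^2\to\mathbb{CP}^1$ be non-singular, with $u_1\ne u_{\bar1}$ everywhere. Then $u$ solves (3.3) if and only if it has a lift satisfying (3.6) for all $z$. The "if" part does not require non-singularity.*

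*Proof.* For any lift, apply Lemma 3.1(e) to the pairs $(\alpha_1,f_1)$, $(\alpha_2,f_2)$, $(\alpha_1,f_{\bar1})$. Using (a), we get

$$P^{12}(z+\alpha_2)f_{\bar1}(z)+P^{23}(z+\alpha_2)f_1(z)+\frac{f_{\bar1}\wedge f_1}{[2\alpha_1]}f(z+\alpha_1)f_2(z-\alpha_1+\alpha_2)=0.\tag{3.8}$$

Suppose that (3.6) holds, and eliminate the third term between (3.6) and (3.8). Since $f_{\bar1}\wedge f_1\ne0$, Lemma 3.1(f) shows that $P^{12}$ is a multiple of $f_{12}$. This is (3.3).

Conversely, let $u$ be a solution and take a normalised lift with $c_{12}=a_1-a_2$. By (3.4), Lemma 3.2(ii) and (3.7),

$$P^{12}=(a_1-a_2)Wf_{12},\qquad P^{23}=(a_2-a_3)Wf_{\bar12}.$$

Thus (3.8) is (3.6) with $a_3-a_1$ replaced by the non-zero function
$$\kappa=\frac{f_{\bar1}\wedge f_1}{[2\alpha_1]\,W}.$$

Reversing $n_2$ exchanges the coefficients $a_1-a_2$ and $a_2-a_3$. The same argument at the site $(n_1,n_2+1)$ therefore gives

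$$(a_2-a_3)f_1(z+\alpha_2)f_{\bar12}(z)+(a_1-a_2)f_{\bar1}(z+\alpha_2)f_{12}(z)+\kappa_2f_2(z+\alpha_1)f(z-\alpha_1+\alpha_2)=0.$$

Replace $z$ by $-z-\alpha_2$ and use evenness. Comparison with the previous relation gives $\kappa_2=\kappa$, so $\kappa$ depends only on $n_1$.

The change $(f,W)\to(\chi f,\chi^2W)$ with $\chi=\chi(n_1)$ preserves (3.4) and multiplies $\kappa$ by $\chi_1\chi_{\bar1}/\chi^2$. Choosing $\chi$ recursively, we obtain $\kappa=a_3-a_1$. ∎

**The bilinear form of Q2.** For $g_2=g_3=0$ write $f=Fz^2-G$ and $v=G/F$. Then (3.3) reads

$$\begin{aligned}&\alpha_1(v-v_2)(v_1-v_{12})-\alpha_2(v-v_1)(v_2-v_{12})\\&\qquad+\alpha_1\alpha_2(\alpha_1-\alpha_2)(v+v_1+v_2+v_{12}-\alpha_1^2+\alpha_1\alpha_2-\alpha_2^2)=0.\end{aligned}$$

Put $r=\alpha_1/\alpha_2$, $t=\alpha_1(\alpha_1-\alpha_2)$ and

$$\mathcal D(F,G)=\frac{(a_1-a_2)F_{12}G_{\bar1}+(a_2-a_3)F_{\bar12}G_1}{a_1-a_3}.$$

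In the basis $z^2(z+\alpha_2)^2$, $(z+\alpha_2)^2$, $z^2$, $1$, equation (3.6) has the components

$$\begin{aligned}\mathcal D(F,F)&=FF_2,\\ \mathcal D(F,G)&=rFG_2+(1-r)GF_2+tFF_2,\\ \mathcal D(G,F)&=(1-r)FG_2+rGF_2+tFF_2,\\ \mathcal D(G,G)&=GG_2-t(FG_2+GF_2)+t(t+\alpha_2^2)FF_2.\end{aligned}\tag{3.9}$$

By Theorem 3.3, this is a bilinear form of Q2. Its first equation is Hirota's bilinear discrete KdV equation.

We next reduce the linear system. For $\Phi:\mathbb Z^2\to V$ and a spectral parameter $\lambda$, set

$$\phi=E_{\alpha_1,\lambda}^{\,n_3}\,\frac{\Phi(n_1-n_3,n_2;z+\lambda)}{f(n_1-n_3,n_2;z)}.\tag{3.10}$$

**Proposition 3.4.** *Let $(f,W)$ be the normalised solution of (3.6) constructed above. Then (3.10) satisfies (2.1) identically in $y$ if and only if*

$$W\Phi_i=P_{\alpha_i,\lambda}(f,f_i,\Phi),\qquad i=1,2.\tag{3.11}$$

*Proof.* Read the subscript $3$ on $f$ as $\bar1$, and put $\alpha_3=\alpha_1$. The preceding proof gives $P^{ij}=(a_i-a_j)Wf_{ij}$ for all $i\ne j$. Put $\Phi^{(i)}=P_{\alpha_i,\lambda}(f,f_i,\Phi)/W$. By Lemma 3.1(e),

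$$\Phi^{(i)}(z+\alpha_i+\lambda)f_j(z+\alpha_j)-\Phi^{(j)}(z+\alpha_j+\lambda)f_i(z+\alpha_i)=(a_i-a_j)f_{ij}(z+\alpha_i+\alpha_j)\Phi(z+\lambda).$$

System (2.1) consists of the same equations with $\Phi_1,\Phi_2,E_{\alpha_1,\lambda}\Phi_{\bar1}$ in place of $\Phi^{(1)},\Phi^{(2)},\Phi^{(3)}$. If (3.11) holds, these triples agree by Lemma 3.1(b).

Conversely, subtract the two sets of equations. The pair $(1,3)$ and Lemma 3.1(f) give $\Phi_1=\Phi^{(1)}$. The pair $(1,2)$ then gives $\Phi_2=\Phi^{(2)}$. ∎

In a basis of $V$, (3.11) is a $2\times2$ system. Projectively it is Q4 with parameters $(\alpha_i,\lambda)$, so up to scalar factors it is Nijhoff's Lax pair [12].

### 3.2 Darboux and binary Darboux transformations

Let $(f,W)$ be a normalised lift of any non-singular solution on $\mathbb Z^2$. The condition $u_1\ne u_{\bar1}$ is no longer needed. Set $n_3=0$, so that $z=y+n_1\alpha_1+n_2\alpha_2$. To a solution $\Phi$ of (3.11) we attach $\phi=\Phi(z+\lambda)/f(z)$. Shifts of $\phi$, and of $\psi$ and $\omega$ below, are taken at fixed $y$.

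**Theorem 3.5.** *Let $\Phi^k$ solve (3.11) with $\lambda=\lambda_k$, $k=1,\dots,N$, and put $\Lambda=\sum\lambda_k$. Then*

$$\tilde f(z+\Lambda)=C_{[i]}(\phi^1,\dots,\phi^N)\,f(z)\tag{3.12}$$

*defines a function $\tilde f:\mathbb Z^2\to V$ that is independent of $i\in\{1,2\}$ and satisfies (3.3).*

*For a dense set of initial values $\Phi^k(0)$, the function $\tilde f$ belongs to a normalised pair with the same $c_{12}$. Its Lax pair is then solved by*

$$\tilde\Phi(z+\Lambda+\lambda)=C_{[i]}(\phi^1,\dots,\phi^N,\phi)\,f(z).$$

An *adjoint solution* with parameter $\mu$ is a solution of (3.11) at $\lambda=\mu$ multiplied by $E_{\mu,\alpha_1}^{-n_1}E_{\mu,\alpha_2}^{-n_2}$. For an adjoint solution $\Psi$ put

$$\psi=\frac{\Psi(z-\mu)}{f(z)},\qquad \omega(\phi,\psi)=\frac{P_{\lambda,\mu}(f,\Phi,\Psi)(z+\lambda-\mu)}{E_{\lambda,\mu}\,Wf(z)}.\tag{3.13}$$

**Theorem 3.6.** *Let $\Phi^k$ be solutions of (3.11) and $\Psi^k$ adjoint solutions, with parameters $\lambda_k$ and $\mu_k$, $k=1,\dots,N$. Put $M=\sum(\lambda_k-\mu_k)$.*

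(a) *The functions (3.13) satisfy (2.2) for $i=1,2$, and*

$$\hat f(z+M)=\det\big(\omega(\phi^k,\psi^l)\big)_{k,l=1}^N\,f(z)\tag{3.14}$$

*defines a function $\hat f:\mathbb Z^2\to V$ satisfying (3.3). For a dense set of initial values it belongs to a normalised pair with the same $c_{12}$, whose Lax pair is solved by*

$$\hat\Phi(z+M+\lambda)=\begin{vmatrix}\omega(\phi^k,\psi^l)&\phi^k\\ \omega(\phi,\psi^l)&\phi\end{vmatrix}f(z).$$

(b) *Suppose instead that $\mu_k=\lambda_k$ and that $\Psi^k$ is the adjoint solution formed from $\Phi^k\ne0$. Keep (3.13) for $k\neq l$. Define the diagonal entries by (2.2) and*

$$\omega(\phi^k,\psi^k)\big|_{n=0}=\gamma_k-\frac{f^2\,\partial_z(\phi^k\psi^k)}{2W[2z]}\bigg|_{n=0},\tag{3.15}$$

*with arbitrary constants $\gamma_k$. Then (3.14) again takes values in $V$ and satisfies (3.3).*

Wherever $\tilde f$ or $\hat f$ is non-zero, (3.2) gives the new solution. In case (b), for example,

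$$\hat u=u-\tfrac12\,\partial_z^2\log\det\big(\omega(\phi^k,\psi^l)\big)\Big|_{z=0}.$$

The solution can also be recovered from the ratio of two values of $\tilde f$ or $\hat f$. That ratio plays the part of the quotient of two tau functions in [16].

### 3.3 Explicit solutions

Let $g_2^3\ne27g_3^2$. Following the idea of [5], we parametrise a seed by a second elliptic curve.

Let $\varpi_0=0,\varpi_1,\varpi_2,\varpi_3$ be the half-periods and fix $s$ with $[4s]\ne0$. The four lines spanned by the $e_{s+\varpi_j}$ are distinct. Hence there are Weierstrass functions $\sigma_*,\wp_*$, with half-periods $\varpi_j^*$, and a basis $b^0,b^1$ of $V$ such that

$$X(\xi)=\sigma_*(\xi)^2\big(b^0+\wp_*(\xi)\,b^1\big)\qquad\text{satisfies}\qquad X(\varpi_j^*)\parallel e_{s+\varpi_j}.$$

Call $p$ a *partner* of $\alpha$ if $X(p)\parallel e_{s+\alpha}$. Then $-p$ is a partner too.

**Proposition 3.7.** *After multiplying $X$ by a constant, the following identities hold for generic $\alpha,\beta$ with partners $p,q$:*

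$$\begin{aligned}H_\alpha\big(X(\xi),X(\xi+p)\big)&=\sigma_*(2\xi)\,\sigma_*(2\xi+2p),\\ P_{\alpha,\beta}\big(X(\xi),X(\xi+p),X(\xi+q)\big)&=K(\alpha,p;\beta,q)\,\sigma_*(2\xi)\,X(\xi+p+q).\end{aligned}\tag{3.16}$$

*The non-zero constant $K$ is found by evaluating the second identity at one point.*

Let $p_i$ and $\ell_k$ be partners of $\alpha_i$ and $\lambda_k$. Put $\xi=\xi_0+n_1p_1+n_2p_2$ with generic $\xi_0$. Then $f=X(\xi)$, $W=\sigma_*(2\xi)$ is a normalised pair, and (3.11) is solved by

$$\Phi^k=\sum_{\pm}\rho_k^\pm\,X(\xi\pm\ell_k)\prod_{i=1}^2K(\alpha_i,p_i;\lambda_k,\pm\ell_k)^{n_i},$$

with arbitrary constants $\rho_k^\pm$. Substitution in (3.12) and (3.14) gives Casoratian and Grammian soliton solutions of Q4.

For Q2 take $X(\xi)=z^2-\xi^2-\frac1{16}$ and

$$\alpha=\frac1{2(a^2-1)},\quad p=a\alpha,\qquad \beta=\frac1{2(b^2-1)},\quad q=b\beta.$$

Expanding the polynomials gives (3.16) with $\sigma_*(2\xi)$ replaced by $\xi$ and with $K=a-b$. The same construction therefore applies.

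## 4 Conclusions

The constraint (3.5) reduces the Hirota–Miwa equation to Q4, Q3$_{\delta=1}$ and Q2, and reduces its linear system to their Lax pairs. Together with [18], this connects every equation of the ABS list to the Hirota–Miwa system. The Casoratian and Grammian transformations that [16] found for H3$_{\delta=0}$ now have counterparts at the top of the list, on any non-singular seed.

We have not treated singular seeds, and the equivalence in Theorem 3.3 excludes fields with $u_1=u_{\bar1}$ at some site. We have also not carried out the limits to the lower equations, for which reductions are available in [15, 16, 18].

## A Proofs

### A.1 Proof of Lemma 3.1

All assertions except (f) are preserved under limits of $g_2,g_3$, the parameters and the arguments. We may therefore take all of these generic. Multiples of the $e_x$ are dense in $V$, so any argument may be taken to be $e_x$.

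The numerator of $S^{a,b,c}$ is $\sigma^6$ times an odd elliptic function whose only pole is at $0$, of order at most five. Such a function is $\wp'$ times a polynomial of degree at most one in $\wp$. Since $[2z]=-\sigma^4\wp'$, the quotient lies in $V$.

If $f=e_x$ and $z=x\pm a$, one product in the numerator vanishes. This gives

$$S^{a,b,c}(e_x,g,h)(x\pm a)=[2a]\,g(x\mp c)\,h(x\mp b).\tag{A.1}$$

The map $S$ is unchanged when its arguments and shifts are permuted together. Hence

$$P(x\pm(\alpha-\beta))=E_{\alpha,\beta}\,g(x\pm\alpha)\,h(x\mp\beta)\qquad\text{if }f=e_x,\tag{A.2}$$

$$P(x\pm\beta)=f(x\pm\alpha)\,h(x\mp(\alpha-\beta))/[2\alpha]\qquad\text{if }g=e_x.\tag{A.3}$$

(a) This follows from the definition and (3.1).

(b) Take $g=e_x$. By (A.2) and (A.3), the left side at $x\pm(\alpha-\beta)$ equals
$$E_{\alpha,\beta}\,f(x+\alpha)f(x-\alpha)\,h(x\pm(\alpha-\beta))/[2\alpha].$$
So does the right side, and these two values determine an element of $V$.

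(c) By (A.3), $H_\beta(g,P)=H_\alpha(f,g)\,E_{\alpha,\beta}H_{\alpha-\beta}(g,h)$. The factor $E_{\alpha,\beta}H_{\alpha-\beta}(g,h)$ is invariant under $(\alpha,g)\leftrightarrow(\beta,h)$. Thus $H_\alpha(h,P)$ is the same factor times $H_\beta(f,h)$.

(d) Take $g^1=e_x$. By (A.1)–(A.3), both sides at $x\pm(\beta_2-\beta_3)$ equal
$$E_{\beta_2,\beta_3}H_{\beta_1}(f,g^1)\,g^2(x\mp(\beta_1-\beta_2))\,g^3(x\pm(\beta_1-\beta_3))/[2\beta_1].$$
The antisymmetry of $R$ follows from $S^{-a,-b,-c}=-S^{a,b,c}$.

(e) The three terms are theta functions of order four with the same multipliers. Take $g^i=e_{w_i}$ and put $z=w-\beta_1$, where $w=\pm w_1$. The term containing $g^1(z+\beta_1)$ vanishes. By (A.3) and (a), the other two terms are
$$\pm f(w+\beta_1)\,g^2(w-\beta_1+\beta_2)\,g^3(w-\beta_1+\beta_3)/[2\beta_1],$$
and they cancel. By cyclic symmetry the sum has six incongruent zeros $\pm w_i-\beta_i$, so it vanishes identically.

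(f) This argument applies to all $g_2,g_3$. By a change of basis, assume $h=e_x$ with $[2x]\ne0$. Then $g(x)\ne0$, and setting $z=\pm x$ gives $f(\beta\pm x)=0$. Since $[2\beta][2x]\ne0$, we get $f=0$ and hence $k=0$. ∎

### A.2 Proof of Lemma 3.2

Part (i) follows by inserting (3.4) in Lemma 3.1(e). For (ii), Lemma 3.1(b) gives
$$c_{kj}\,P_{\alpha_k,\alpha_j}(f_k,f,f_{kj})=E_{\alpha_k,\alpha_j}W_kf_j,$$
and the edge equations are unchanged because $H$ is symmetric.

For (iii), each map $\Phi\mapsto\Phi_i$ is invertible by Lemma 3.1(b). Form $R$ from the pairs $(\alpha_i,f_i)$, $(\alpha_j,f_j)$, $(\lambda,\Phi)$. Stepping in direction $i$ and then in direction $j$, Lemma 3.1(d) gives

$$\Phi_{ij}=\frac{R}{c_{ij}c_{i0}c_{j0}W}.\tag{A.4}$$

This is symmetric in $i$ and $j$, so the system is compatible.

The quadratic form $H_\lambda(f,\cdot)$ is non-zero, because $f(x+\lambda)f(x-\lambda)\not\equiv0$. Hence the condition $\tilde W=H_\lambda(f,\Phi)/W\ne0$ excludes at most two lines of initial values for each site.

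The equations (3.4) that join the two layers hold by construction. In the new layer, Lemma 3.1(c) gives $H_{\alpha_i}(\Phi,\Phi_i)=\tilde W\tilde W_i$. Lemma 3.1(d), with $(\lambda,\Phi)$ as the first pair, gives
$$c_{i0}c_{j0}W\,P_{\alpha_i,\alpha_j}(\Phi,\Phi_i,\Phi_j)=\tilde WR.$$
By (A.4), this is the remaining equation in (3.4).

For the last assertion, choose any lifts on the row $n_2=0$. Determine $W$ on that row from $W(0)=1$ and the edge equations. Solve the system in (iii) with $\lambda=\alpha_2$ and $c_{10}=c_{12}$, starting from a lift of $u(0,1)$. By (3.3) and invertibility, the solution lifts the row $n_2=1$. Non-singularity gives $\tilde W\ne0$, so we can repeat the step for all higher rows. The lower rows are obtained in the same way after reversing $n_2$, using (ii) and the reflection symmetry of Q4. ∎

### A.3 Proof of Theorem 3.5

Apply Lemma 3.2(iii) $N$ times. At step $k$ use the parameter $\lambda_k$, the initial value $\Phi^k(0)$, and $c_{j0}=1$ for every earlier direction $j$. For a dense set of initial values this gives a normalised pair on $\mathbb Z^2\times\{0,1\}^N$.

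For $A\subset\{1,\dots,N\}$, let $\tau^A$ be the value of $f$ on the layer indexed by $A$, taken at the argument $z+\sum_{k\in A}\lambda_k$. Write $\tau=\tau^\emptyset$, so that $\tau^{\{k\}}/\tau=\phi^k$. Juxtaposition of indices will denote union. For $k<l$ outside $A$, equation (2.3) in the directions $i,\lambda_k,\lambda_l$ is

$$\tau^{Akl}\,\tau^A_i=\tau^{Ak}\,\tau_i^{Al}-\tau_i^{Ak}\,\tau^{Al}.$$

The ratios $\tau^A/\tau$ obey the same recurrence. So do the Casoratians $C_{[i]}(\phi^k:k\in A)$, by Jacobi's identity for the first and last columns. The two families agree for $|A|\le1$, and no $\tau^A$ vanishes identically. They therefore agree for all $A$.

Thus $\tilde f$ is the top layer of a normalised pair, so it lies in $V$ and satisfies (3.3). Both properties extend to all initial values by continuity. The formula for $\tilde\Phi$ follows by adjoining $\lambda$ as direction $N+1$ and using linearity in $\Phi(0)$. ∎

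### A.4 Proof of Theorem 3.6

(a) Adjoin the directions $\lambda_k$ as in A.3. Then adjoin the directions $\mu_l$, with initial values $\Psi^l(0)$ and constants

$$c_{i,\mu_l}=E_{\mu_l,\alpha_i},\qquad c_{\lambda_k,\mu_l}=E_{\lambda_k,\mu_l},\qquad c_{\mu_l,\mu_{l'}}=1\quad(l<l').$$

This is possible for a dense set of initial values. Now reverse all the $\mu$-directions. By Lemma 3.2(ii), the three kinds of constants become $1$, $-1$ and $-1$.

Let $\tau^{A,B}$ be the value of $f$ on the layer indexed by $(A,B)$ before reversal, at the argument $z+\sum_{k\in A}\lambda_k-\sum_{l\in B}\mu_l$. By construction and (3.4),
$$\tau^{k,\emptyset}=\phi^k\tau,\qquad \tau^{\emptyset,l}=\psi^l\tau,\qquad \tau^{k,l}=\omega(\phi^k,\psi^l)\,\tau.$$

Equation (2.3) in the directions $i,\lambda_k,\mu_l$ is
$$\tau^{k,l}_i\,\tau-\tau^{k,l}\,\tau_i=\tau^{k,\emptyset}\,\tau_i^{\emptyset,l},$$
which is (2.2).

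For $k<k'$ outside $A$ and $l<l'$ outside $B$, equation (2.4) is

$$\tau^{Akk',Bll'}\,\tau^{A,B}=\tau^{Ak,Bl}\,\tau^{Ak',Bl'}-\tau^{Ak,Bl'}\,\tau^{Ak',Bl}.$$

By Jacobi's identity and induction on $|A|=|B|$,
$$\tau^{A,B}=\tau\det\big(\omega(\phi^k,\psi^l)\big)_{k\in A,\,l\in B}.$$
So $\hat f$ is the top layer of a normalised pair. Continuity extends (2.2), membership of $V$ and (3.3) to all initial values.

For $\hat\Phi$, adjoin $\lambda_{N+1}=\lambda$ with constants of the same form. Equation (2.3) in the directions $\lambda_k,\lambda_{k'},\mu_l$ is
$$\tau^{Akk',Bl}\,\tau^{A,B}=\tau^{Ak,Bl}\,\tau^{Ak',B}-\tau^{Ak,B}\,\tau^{Ak',Bl}.$$
For $|A|=|B|$ this is Jacobi's identity for the bordered determinants, using column $l$ and the last column. A second induction proves the formula.

(b) Apply (a) with $\mu_k$ near $\lambda_k$ and $\Psi^k(0)=\Phi^k(0)+(\mu_k-\lambda_k)\eta^k$, where $\eta^k\in V$. At each site $\Psi^k$ is holomorphic in $\mu_k$, and at $\mu_k=\lambda_k$ it is proportional to $\Phi^k$.

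By Lemma 3.1(a), the numerator of $\omega(\phi^k,\psi^k)$ vanishes at $\mu_k=\lambda_k$. Its denominator has a simple zero there. So every entry has a limit, and the limits satisfy (2.2).

At $n=0$ put $\Gamma(z)=\Phi^k(z+\lambda_k)\Phi^k(z-\lambda_k)$. Differentiating the numerator in $\mu_k$ shows that the diagonal limit is

$$\frac{2f'\Gamma-f\Gamma'}{2W[2z]\,f}-\frac{[2\lambda_k]\,(\Phi^k\wedge\eta^k)}{2W}.$$

This is (3.15), and $\eta^k$ can be chosen to give any $\gamma_k$. Membership of $V$ and equation (3.3) pass to the limit. ∎

### A.5 Proof of Proposition 3.7

Translation of $x$ by $\varpi_j$ in $e_x$, and of $\xi$ by $\varpi_j^*$ in $X(\xi)$, induce Möbius transformations of $\mathbb P(V)$. They agree on four points, so they coincide. Hence

$$X(\varpi_j^*\pm p)\parallel e_{s+\varpi_j+\alpha}.\tag{A.5}$$

For generic $\alpha$ we have $\sigma_*(2p)\ne0$. As a function of $\xi$, the left side of the first identity in (3.16) has the same multipliers as the right side. By (A.5) it vanishes at the eight points $\varpi_j^*$ and $\varpi_j^*-p$. It is therefore a constant $\nu$ times the right side.

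Suppose $\nu=0$, and choose $\xi$ with $X(\xi)\parallel e_0$. Then $X(p+\xi)$ and $X(p-\xi)$ are both proportional to $e_\alpha$, so $\sigma_*(2\xi)\sigma_*(2p)=0$. But $\xi$ is not a half-period, since $[2s]\ne0$. Thus $\nu\ne0$.

By (A.2) and (A.5), the left side of the second identity vanishes at each $\xi=\varpi_j^*$. Its quotient by $\sigma_*(2\xi)$ is entire and has the multipliers of $\sigma_*(\xi+p+q)^2$. The quotient therefore equals $LX(\xi+p+q)$ for a constant linear map $L$ of $V$.

At $\xi=\varpi_j^*-p$, equations (A.3) and (A.5) show that $X(\varpi_j^*+q)$ is an eigenvector of $L$. For generic $q$ these four lines are distinct, so $L$ is a scalar $K$. It is non-zero by Lemma 3.1(b).

Finally, take three parameters with partners $p_1,p_2,p_3$, and denote their constants by $\nu_i$ and $K_{ij}=-K_{ji}$. Lemma 3.1(d) gives
$$K_{12}K_{13}K_{23}\,\sigma_*(2\xi)\,X(\xi+p_1+p_2+p_3)=\nu_1R.$$
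Exchanging $1$ and $2$ shows that $\nu_1=\nu_2$. So $\nu$ does not depend on the parameter or its partner, and rescaling $X$ makes $\nu=1$. ∎
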